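\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
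\newcommand{\gr}{\mathbb{F}_\theta^+}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mt}{\varnothing}
\newcommand{\ep}{\varepsilon}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\AlgLat}{\operatorname{Alg\,Lat}}

\begin{document}
\title[Reflexivity of $2$-graph algebras]
{Reflexivity and wandering vectors for nonself-adjoint $2$-graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely correlated representation of an aperiodic single vertex $2$-graph generates a reflexive algebra, whose analytic corner is hyperreflexive with distance constant at most $3$. Hyperreflexivity holds more generally whenever matrix coefficients decay after a polynomial delay. For one row-isometry such results are tied to Kennedy's wandering vector theorem. We show that this theorem is false for $2$-graphs, which answers two questions of Fuller and Yang. Finally we construct a Cuntz-type representation of an aperiodic single vertex $3$-graph which generates a non-reflexive algebra.
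\end{abstract}

\maketitle

\section{Introduction}
\noindent The weakly closed algebra generated by one row-isometry is now well understood. Davidson and Pitts \cite{DP} proved that the algebra $\L_n$ of the left-regular representation is hyperreflexive. Davidson, Katsoulis and Pitts \cite{DKP} showed that any free semigroup algebra is built from a slice of a von Neumann algebra and an analytic corner isomorphic to $\L_n$. Kennedy \cite{Ken, Ken2} proved that the analytic corner is spanned by wandering vectors, and that every free semigroup algebra is reflexive. Hyperreflexivity followed in work of Fuller and Kennedy \cite{FK}, and Davidson, Dor-On and Li \cite{DDL} extended reflexivity to representations of directed graphs. In the commutative direction, Bercovici \cite{Ber94} showed that commuting isometries generate a reflexive algebra.

Much less is known for the higher-rank graphs of Kumjian and Pask \cite{KumPas}. Kribs and Power \cite{KriPow} proved hyperreflexivity for the left-regular representation of a single vertex $2$-graph. Dilations and atomic representations were studied by Davidson, Power and Yang \cite{DPYatom, DPYdiln}, and finitely correlated representations by Fuller \cite{Ful}, following Davidson, Kribs and Shpigel \cite{DKS}. Fuller and Yang \cite{FY} found a lower-triangular form for nonself-adjoint $2$-graph algebras, with an analytic corner. They asked whether analytic $2$-graph algebras are spanned by wandering vectors, and whether atomic representations of types 1 and 3b(ii) of an aperiodic $2$-graph have wandering basis vectors. A positive answer would have opened the rank one route to reflexivity.

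In this paper we show that both questions have a negative answer, and we prove reflexivity and hyperreflexivity theorems by a different route. Section \ref{sec: prelim} collects the notation and the results that we quote.

In Section \ref{sec: copies} we introduce \emph{tame} invariant subspaces. Roughly, the coefficients $\la V_ug,V_vh\ra$ are required to be small once $|u|$ exceeds a power of $|v|$. We show that a tame subspace contains approximate copies of any finite piece of itself, built from words whose length is only polynomially large.

The main result of Section \ref{sec: factor} is Theorem \ref{thm: main}: on a tame subspace the algebra is analytic, has property $\mathcal X_{0,1}$, and is hyperreflexive with constant at most $3$. As in \cite{Ken2}, hyperreflexivity comes from Bercovici's theorem \cite{Ber98}. The difficulty is to find vectors $y$ for which $A\mapsto\la Ah,y\ra$ has small norm, where $h$ is given. Isometries in the commutant would provide such vectors, but none are available to us. We use instead a long sequence of approximate copies, taken at increasing scales and ending in random words. These behave like creation operators on the monotone Fock space \cite{Mur}. The product on that space is unbounded for the $\ell^2$ norm, and its unboundedness produces the vector $y$.

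In Section \ref{sec: fin cor} we treat finitely correlated representations of aperiodic $2$-graphs. We identify the analytic corner and show that it is always non-zero and tame. We then prove, in Theorem \ref{thm: fin cor}, that the whole algebra is reflexive.

Section \ref{sec: atomic} contains the counterexamples to the wandering vector theorem. One of them is generated by the maps $x\mapsto 2x+i$ and $x\mapsto 3x+j$ on the integers. In the final section we show that reflexivity is not a general feature of higher-rank graphs, by giving a non-reflexive example in rank three.

Our results leave two cases open. We do not know whether an analytic $2$-graph algebra which is not tame must be reflexive, and we do not treat periodic $2$-graphs.

\section{Preliminaries and Notation}\label{sec: prelim}
\subsection{\texorpdfstring{$2$-graph algebras}{2-graph algebras}}
\noindent Let $m,n\geq2$ and $\bN=\{0,1,2,\ldots\}$. The single vertex $2$-graph $\gr$ has blue generators $e_1,\ldots,e_m$, red generators $f_1,\ldots,f_n$, and relations $e_if_j=f_{j'}e_{i'}$, where $\theta(i,j)=(i',j')$ is a permutation. A word $w$ has a degree $d(w)\in\bN^2$ and a length $|w|$, and it factors uniquely according to any decomposition of its degree. We write $\Lambda^p$ for the set of words of degree $p$, and $|p|=p_1+p_2$.

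If $w=w'xw''$ with $x$ a generator, we say that $w$ has the \emph{edge} $x$ at \emph{position} $d(w')$. A word has at most one edge of each colour at each position. The $2$-graph is \emph{aperiodic} when, for each non-zero $r\in\bZ^2$, some word has two different edges of the same colour at positions differing by $r$. This is a restatement of the usual condition on infinite paths; see \cite{KumPas, DY}.

A \emph{Cuntz-type representation} $(S,T)$ on $\H$ is a representation $w\mapsto V_w$ of $\gr$ by isometries, with $S_i=V_{e_i}$ and $T_j=V_{f_j}$, such that $\sum_iS_iS_i^*=I=\sum_jT_jT_j^*$. The maps
\[
 \Gamma_p(X)=\sum_{w\in\Lambda^p}V_wXV_w^*
\]
are then unital normal $*$-endomorphisms of $\B(\H)$, and $\Gamma_p\Gamma_q=\Gamma_{p+q}$. We write $\fS$ for the unital \wot-closed algebra generated by $(S,T)$. If $\K$ is an invariant subspace, then $\fS_\K$ denotes the one generated by the restrictions to $\K$. A unit vector $\zeta$ is \emph{wandering} if the vectors $V_w\zeta$, $w\in\gr$, are orthonormal.

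Let $\A_\theta$ and $\L_\theta$ be the norm-closed and \wot-closed algebras of the left-regular representation. We use the following facts from \cite{KriPow, DPYdiln}. Each element of $\L_\theta$ is the weak$^*$ limit of the Ces\`aro means of its Fourier series, and taking these means is completely contractive. The algebra $\A_\theta$ embeds completely isometrically in the universal $C^*$-algebra $\O_\theta$ for Cuntz-type representations. The left-regular representation is the restriction of a Cuntz-type representation to an invariant subspace. A \emph{polynomial} will mean a linear combination of the $V_w$, regarded as an element of $\A_\theta\subseteq\O_\theta$. As in \cite{FY}, we call $\fS_\K$ \emph{analytic} if $V_w\mapsto V_w|_\K$ extends to a completely isometric weak$^*$ homeomorphism of $\L_\theta$ onto $\fS_\K$.

The space $\E_p=\spn\{V_w:w\in\Lambda^p\}$ is a Hilbert space in the operator norm, with $B^*A=\la A,B\ra I$. The next lemma lets us cancel a common prefix.

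\begin{lem}\label{lem: cancel}
Let $A\in\E_p$ and $B\in\E_q$ have norm at most $1$, and let $r\leq p\wedge q$. Then for all vectors $x,y$,
\[
 |\la Ax,By\ra|^2\leq\sum_{u\in\Lambda^{p-r}}\ \sum_{v\in\Lambda^{q-r}}|\la V_ux,V_vy\ra|^2 .
\]
\end{lem}

\begin{proof}
Write $A=\sum_{w\in\Lambda^r}V_wA_w$ and $B=\sum_{w\in\Lambda^r}V_wB_w$, where $A_w\in\E_{p-r}$ and $B_w\in\E_{q-r}$. Then $\sum\|A_w\|^2\leq1$, $\sum\|B_w\|^2\leq1$ and $\la Ax,By\ra=\sum_w\la A_wx,B_wy\ra$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Algebras of rank one}
We need two theorems about ordinary graphs. The first is \cite[Theorem 2.6, Corollary 2.7]{DKP}.

\begin{thm}\label{thm: DKP}
Let $\fT$ be the free semigroup algebra of a row-isometry with $m\geq 2$ entries on $\H$, and let $\fN$ be the von Neumann algebra it generates. There is a projection $P\in\fT$ such that $\fT P=\fN P$, and such that $P^\perp\H$ is the largest invariant subspace on which $\fT$ is canonically weak$^*$ homeomorphic to $\L_m$.
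\end{thm}

We call $P$ the \emph{structure projection} of the row-isometry. The second theorem is proved in \cite[Section 9]{DDL}.

\begin{thm}\label{thm: DDL}
Let $\{p_\sigma\}$ be countably many orthogonal projections with sum $I$. Let $\{U_e\}$ be countably many partial isometries with orthogonal ranges, such that each $U_e^*U_e$ is one of the $p_\sigma$ and each $U_eU_e^*$ lies under one of the $p_\sigma$. Then the \wot-closed algebra generated by the $p_\sigma$ and the $U_e$ is reflexive.
\end{thm}

\subsection{Linear functionals}
For vectors $x,y$ in a Cuntz-type representation, let $[x\otimes y]$ be the functional $A\mapsto\la Ax,y\ra$ on $\A_\theta$. For a functional $\psi$ we write $\psi(u)=\psi(V_u)$ and $\|\psi\|_2^2=\sum_u|\psi(u)|^2$. The $\ell^2$ norm of the coefficients of a polynomial is at most its operator norm, so $\|\psi\|\leq\|\psi\|_2$. We also have
\[
 \|[Ax\otimes y]\|\leq\|A\|\,\|[x\otimes y]\|,\qquad
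 \sum_{u\in\Lambda^p}|\psi(u)|^2\leq\|\psi\|^2 .
\]
By Ces\`aro summability, the predual $\Q$ of $\L_\theta$ is isometrically the closure in $\A_\theta^*$ of the finitely supported functionals. In particular $\psi\in\Q$ whenever $\|\psi\|_2<\infty$.

A weak$^*$-closed algebra on $\K$ has \emph{property $\mathcal X_{0,1}$} if the following holds. Given a weak$^*$-continuous functional $\varphi$ of norm at most $1$, vectors $h_1,\ldots,h_k\in\K$ and $\ep>0$, there are $x,y$ in the unit ball of $\K$ with
\begin{equation}\label{eq: X01}
 \|[x\otimes y]-\varphi\|<\ep,\qquad\|[x\otimes h_i]\|<\ep,\qquad\|[h_i\otimes y]\|<\ep,
\end{equation}
the norms being taken in the predual of the algebra. The following is Bercovici's theorem \cite[Theorem 3.1]{Ber98}.

\begin{thm}\label{thm: Ber}
A unital weak$^*$-closed algebra $\fB$ with property $\mathcal X_{0,1}$ is hyperreflexive with constant at most $3$. That is,
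$\operatorname{dist}(B,\fB)\leq3\sup\|P^\perp BP\|$ for every operator $B$, where $P$ runs over the invariant projections of $\fB$.
\end{thm}

\section{Tameness and Approximate Copies}\label{sec: copies}
\noindent In this section we define the class of representations to which our method applies, and we construct the copies on which it is based.

\begin{defn}\label{defn: tame}
Let $(S,T)$ be a Cuntz-type representation on $\H$. A non-zero invariant subspace $\K$ is \emph{tame} if it has a dense subspace $\D$ with the following property. For all $g,h\in\D$ there is an integer $c\geq1$ such that, for all sufficiently large $k$,
\begin{equation}\label{eq: tame}
 \sum_{|u|\geq k^c}|\la V_ug,V_vh\ra|^2\leq e^{-k}\qquad\text{whenever }|v|\leq k .
\end{equation}
\end{defn}

\begin{example}\label{ex: graded}
Suppose that $\K$ is an orthogonal sum of subspaces $\K_t$, $t\in\mathbb R$, and that there are $\alpha,\beta>0$ with $S_i\K_t\subseteq\K_{t+\alpha}$ and $T_j\K_t\subseteq\K_{t+\beta}$. We then say that $\K$ is \emph{graded}. If $g$ and $h$ lie in the algebraic sum of the $\K_t$, then $\la V_ug,V_vh\ra=0$ once $|u|$ exceeds a fixed multiple of $|v|+1$. So $\K$ is tame. This applies to the left-regular representation, and to the tensor product of any Cuntz-type representation with a bilateral shift.
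\end{example}

For the rest of this section and the next, $\gr$ is aperiodic and $\K\subseteq\H$ is tame. Let $\H'$ carry a Cuntz-type representation which contains $\ell^2(\gr)^{(\infty)}$ as an invariant subspace. We work in $\H\oplus\H'$.

Fix a finite set $G$ of vectors of norm at most $1$. Each of them is to lie in $\D$ or to be a finitely supported vector of $\ell^2(\gr)^{(\infty)}$, and $G$ is to contain a unit vector $x_0\in\D$. Then \eqref{eq: tame} holds for all $g,h\in G$ with a single $c$. We call a polynomial $A$ \emph{inner} if $A^*A=\lambda I$ with $0\leq\lambda\leq1$. For an integer $D$ put
\[
 \B_D=\{Ag:\ g\in G,\ A\text{ an inner polynomial in words of length at most }D\}.
\]
With $N=m+n+1$, there are at most $N^D$ words of length at most $D$.

\begin{lem}\label{lem: tail}
For large $D$ and all $x,y\in\B_D$ we have
\[
 \sum_{|u|\geq D^{2c}}|[x\otimes y](u)|^2\leq e^{-2D}.
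\]
\end{lem}

\begin{proof}
Expand $x$ and $y$ as combinations of vectors $V_vg$, with coefficients of modulus at most $1$, and use \eqref{eq: tame} with $k=D^2$. The square root of the sum is at most $N^{2D}e^{-D^2/2}$.
\end{proof}

Aperiodicity enters only through the next lemma. It is a standard consequence of aperiodicity, as in \cite{DY}, but we need the bound on the length.

\begin{lem}\label{lem: Rohlin}
For each integer $R\geq1$ there is a word $w$ with $|w|\leq(2R+1)^3$ such that $V_w^*V_u^*V_vV_w=0$ whenever $|u|,|v|\leq R$ and $d(u)\neq d(v)$.
\end{lem}

\begin{proof}
For each non-zero $r\in[-R,R]^2\cap\bZ^2$ choose a word with two different edges of the same colour at positions differing by $r$. Passing to the smallest subword which contains both edges, we may assume that its length is at most $2R+1$. Let $w$ be the product of all these words.

Suppose that $V_{uw}^*V_{vw}\neq0$. Inserting $I=\sum_{z\in\Lambda^p}V_zV_z^*$ with $p$ large, we find a word $z$ which begins with both $uw$ and $vw$. The word $w$ has different edges of one colour at positions $s$ and $s'$ with $s+d(u)=s'+d(v)$. Both of them occur in $z$ at this common position, which is impossible.
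\end{proof}

The formula in the next proof is modelled on the usual construction of almost central elements from a Rohlin tower; compare \cite{BKRS}. The important points for us are that $K$ is only polynomial in $D$, and that the word $\zeta$ is completely free.

\begin{prop}\label{prop: copy}
For each large $D$ there is an integer $K\geq D$, bounded by a fixed polynomial in $D$, and there are inner polynomials $\kappa(x)$, $x\in\B_D$, in words of length at most $K$, with the following property. For any word $\zeta$, the map
\[
 Cx=\kappa(x)V_\zeta x_0
\]
takes $\B_D$ into $\K\cap\B_{K+|\zeta|}$, and for all $x,y\in\B_D$:
\begin{enumerate}
\item $\|Cx\|=\|x\|$;
\item $\|[Cx\otimes Cy]-[x\otimes y]\|\leq1/D$;
\item $\|[Cx\otimes y]\|\leq e^{-D}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $R=D^{2c}$, $L=R^4$, $R_1=L^{2c}$ and $\Box=\{0,\ldots,L-1\}^2$. The vectors $V_v^*x$ with $x\in\B_D$ and $d(v)\in\Box$ span a space of dimension at most $|G|N^{D+2L}$. For large $D$ there is therefore a linear isometry $\iota$ of this space into $\E_{(L^2,0)}$. Let $w$ be given by Lemma \ref{lem: Rohlin} for the integer $R_1+2L$. Define
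\[
 \kappa(x)=\frac1L\sum_{d(v)\in\Box}V_vV_w\,\iota(V_v^*x),\qquad K=2L+|w|+L^2 .
\]

Let $|u|<R_1$. In the expansion of $\kappa(y)^*V_u\kappa(x)$, the factor $V_w^*V_{v'}^*V_{uv}V_w$ vanishes unless $v'=uv$. Since
$\sum_{v\in\Lambda^p}\la V_v^*x,V_{uv}^*y\ra=\la V_ux,y\ra$ for each $p$, we get
\begin{equation}\label{eq: Fejer}
 \kappa(y)^*V_u\kappa(x)=\chi(d(u))\,\la V_ux,y\ra I,\qquad
 \chi(p)=\frac{|\Box\cap(\Box-p)|}{L^2}.
\end{equation}
Taking $u=\mt$ shows that $\kappa(x)$ is inner, and proves (1).

For (3), let $B$ be a polynomial of norm at most $1$. Then $B\kappa(x)V_\zeta$ has norm at most $1$ and involves only words of length at least $L^2\geq R$. So Lemma \ref{lem: tail}, applied to $x_0$ and $y$, gives $|\la BCx,y\ra|\leq e^{-D}$.

For (2) we estimate the $\ell^2$ norm of the difference. By \eqref{eq: Fejer}, we have $[Cx\otimes Cy](u)=\chi(d(u))[x\otimes y](u)$ for $|u|<R_1$, and $0\leq1-\chi(p)\leq|p|/L$. There are at most $R^2$ degrees with $|p|<R$, so these contribute at most $R\cdot R/L=R^{-2}$. By Lemma \ref{lem: tail}, the values of $[x\otimes y]$ on words with $|u|\geq R$ contribute at most $e^{-D}$.

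It remains to bound $[Cx\otimes Cy]$ on words with $|u|\geq R_1$. Put $s=d(w)+(L^2,0)+d(\zeta)$, and write
\[
 \kappa(x)V_\zeta=\sum_{p\in\Box}A_p,\qquad\kappa(y)V_\zeta=\sum_{q\in\Box}B_q,
\]
where $A_p\in\E_{p+s}$ and $B_q\in\E_{q+s}$ have norm at most $1$. Apply Lemma \ref{lem: cancel} with $r=s$ to $XA_p$ and $B_q$, where $X$ is a unit vector of $\E_e$, and take the supremum over $X$. This gives
\[
 \sum_{u\in\Lambda^e}|\la V_uA_px_0,B_qx_0\ra|^2\leq
 \sum_{u\in\Lambda^{e+p}}\sum_{v\in\Lambda^q}|\la V_ux_0,V_vx_0\ra|^2 .
\]
By \eqref{eq: tame} with $k=L^2$, the sum of the right-hand side over $|e|\geq R_1$ is at most $N^{2L}e^{-L^2}$. Summing over $p$ and $q$, this last contribution is at most $L^4N^Le^{-L^2/2}$. For large $D$ the three contributions add up to less than $1/D$.
\end{proof}

\section{The Factorization Theorem}\label{sec: factor}
\noindent We now iterate Proposition \ref{prop: copy}. We first determine the functionals defined by iterated copies, then prove an inequality for the resulting product, and finally combine the two.

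\subsection{Iterated copies}
Fix an integer $M$. Starting from $D_1=D$, define for $1\leq t\leq M$
\[
 K_t=K(D_t),\qquad l_t=K_t^2,\qquad D_{t+1}=K_t+2l_t ,
\]
where $K(D_t)$ is the integer of Proposition \ref{prop: copy}. All of these are bounded by a polynomial in $D$. Given words $\zeta_t\in\Lambda^{(l_t,l_t)}$, we obtain maps
\[
 C_t:\B_{D_t}\to\K\cap\B_{D_{t+1}},\qquad C_tx=\kappa_t(x)V_{\zeta_t}x_0 .
\]
Note that $\kappa_t$ does not depend on any of the words $\zeta_s$. For a subset $\alpha=\{t_1<\cdots<t_r\}$ of $\{1,\ldots,M\}$ put $C_\alpha=C_{t_r}\cdots C_{t_1}$, and let $C_\mt$ be the identity map. If every element of $\gamma$ is smaller than every element of $\alpha$, we write $\gamma\alpha$ for the union, and we call $\alpha$ a \emph{final segment} of $\gamma\alpha$. Here $\gamma$ or $\alpha$ may be empty.

\begin{lem}\label{lem: markers}
The words $\zeta_t$ can be chosen, for each large $D$, so that
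\[
 \lim_{D\to\infty}\|[C_\alpha g\otimes C_\beta h]\|=0
\]
whenever $g,h\in G$ and $\alpha,\beta$ are non-empty with $\max\alpha<\max\beta$.
\end{lem}

\begin{proof}
Choose the $\zeta_t$ independently and uniformly at random. Fix $g,h,\alpha,\beta$. Put $t=\max\alpha$, and write $\zeta,l,K$ for $\zeta_t,l_t,K_t$. Let $\beta=\beta'\gamma$, where $\gamma\neq\mt$ consists of the elements of $\beta$ larger than $t$.

We have $C_{\beta'}h=Ah'$, where $h'\in\{h,x_0\}$ and $A$ is an inner polynomial in words of degree at most $(l+K,l+K)$ and length at most $D_{t+1}$. Put $y=C_\gamma h'$. Although $A$ may depend on $\zeta$, the vector $y$ does not.

By Proposition \ref{prop: copy}(2), the functionals $[y\otimes C_\gamma Ah']$ and $[h'\otimes Ah']$ are within $M/D$ of each other. Evaluate them at $A$. The vectors $Ay$, $C_\gamma Ah'$ and $Ah'$ have equal norms, so
\[
 \|C_\beta h-Ay\|^2\leq2M/D .
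\]
Also $C_\alpha g$ is obtained by applying an inner polynomial to $V_\zeta x_0$. Hence it suffices to show that $\|[V_\zeta x_0\otimes Ay]\|\to0$.

Both $V_\zeta x_0$ and $Ay$ lie in $\B_{2D_{M+1}}$. By Lemma \ref{lem: tail} we may ignore all words of length at least $R_*=(2D_{M+1})^{2c}$. Write $A=\sum_qA_q$ with $A_q\in\E_q$ and $\|A_q\|\leq1$. The number of pairs $(e,q)$ with $|e|<R_*$ and $q\leq(l+K,l+K)$ is bounded by a polynomial in $D$. So it is enough to prove that
\[
 \delta(e,q)=\sup\{|\la XV_\zeta x_0,A_qy\ra|:X\in\E_e,\ \|X\|\leq1\}
\]
is at most $2^{-D/4}$ for all such pairs. We use Lemma \ref{lem: cancel} with $r=e\wedge q$.

Suppose first that $e\leq q$. Since $V_\zeta x_0\in\B_{D_{t+1}}$, Proposition \ref{prop: copy}(3) for the last factor of $C_\gamma$ gives
\[
 \delta(e,q)^2\leq\sum_{v\in\Lambda^{q-e}}|\la V_\zeta x_0,V_vy\ra|^2
 \leq\|[y\otimes V_\zeta x_0]\|^2\leq e^{-2D}.
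\]

Otherwise one coordinate of $q-r$ is zero. Then
\[
 \delta(e,q)^2\leq\mu:=\sum_v\sum_{|u|<R_*}|\la V_uV_\zeta x_0,V_vy\ra|^2,
\]
where $v$ runs over the words of a single colour and of length at most $l+K$. There are at most $4\max(m,n)^{l+K}$ such words. As $u$ runs over the words of one degree and $\zeta$ runs over $\Lambda^{(l,l)}$, the vectors $V_uV_\zeta x_0$ are orthonormal. Since $y$ does not depend on $\zeta$, Bessel's inequality bounds the expectation of $\mu$ by
\[
 (mn)^{-l}\cdot4\max(m,n)^{l+K}R_*^2\leq4R_*^2\,2^{-K^2}(mn)^K .
\]
This is at most $2^{-D}$ for large $D$. The number of quadruples $(g,h,\alpha,\beta)$ does not depend on $D$. By Markov's inequality we can choose the $\zeta_t$ so that $\mu\leq2^{-D/2}$ for all of them.
\end{proof}

From now on the $\zeta_t$ are chosen in this way.

\begin{prop}\label{prop: relations}
Let $g,h\in G$ and $\alpha,\beta\subseteq\{1,\ldots,M\}$. As $D\to\infty$:
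\begin{enumerate}
\item if $\beta=\gamma\alpha$, then $\|[C_\alpha g\otimes C_\beta h]-[g\otimes C_\gamma h]\|\to0$;
\item if $\alpha$ is not a final segment of $\beta$, then $\|[C_\alpha g\otimes C_\beta h]\|\to0$;
\item if $\alpha\neq\beta$, then $\la C_\alpha g,C_\beta g\ra\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop: copy}(2), removing a common largest element from $\alpha$ and $\beta$ changes the functional by at most $1/D$. This proves (1). For (2), remove the longest common final segment. Then $\alpha$ is still non-empty. If $\beta$ is empty or $\max\beta<\max\alpha$, use Proposition \ref{prop: copy}(3). If $\max\alpha<\max\beta$, use Lemma \ref{lem: markers}. Finally, two different sets cannot be final segments of each other, so (3) follows by evaluating (2) at the identity.
\end{proof}

\subsection{The monotone product}
Let $\P_M$ be the set of non-empty subsets of $\{1,\ldots,M\}$. For functions $a,b$ on $\P_M$ define the associative product
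\[
 (a*b)(\beta)=\sum_{\gamma\alpha=\beta}a(\gamma)b(\alpha),
\]
where $\gamma$ and $\alpha$ are non-empty. The following lemma is akin to the unboundedness of triangular truncation \cite{KwPe}.

\begin{lem}\label{lem: monotone}
For each $j\geq0$ there are non-negative unit vectors $a,b\in\ell^2(\P_M)$, where $M=2^{j+1}$, such that $\|a*b\|^2\geq1+j/4$.
\end{lem}

\begin{proof}
For $j=0$ take $a=\delta_{\{1\}}$ and $b=\delta_{\{2\}}$. Suppose that $a,b$ have been found for $j$, and write $a*b=\lambda z$, where $z$ is a non-negative unit vector. Let $a',b',z'$ be the translates of $a,b,z$ to subsets of $\{M+1,\ldots,2M\}$. Put
\[
 \tilde a=\frac{a+z*a'}{\sqrt2},\qquad\tilde b=\frac{b*z'+b'}{\sqrt2}.
\]
In each case the two summands are unit vectors with disjoint supports, so $\tilde a$ and $\tilde b$ are unit vectors. Since $a'*b=0$, we have
\[
 \tilde a*\tilde b=\lambda\,z*z'+\tfrac12\,a*b'.
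\]
The vectors $z*z'$ and $a*b'$ are non-negative unit vectors. Hence $\|\tilde a*\tilde b\|^2\geq\lambda^2+1/4$.
\end{proof}

\subsection{Hyperreflexivity}
We can now prove the first main theorem.

\begin{thm}\label{thm: main}
Let $\K$ be a tame invariant subspace for a Cuntz-type representation of an aperiodic $2$-graph $\gr$. Then $\fS_\K$ is analytic, has property $\mathcal X_{0,1}$, and is hyperreflexive with distance constant at most $3$.
\end{thm}

\begin{proof}
We first solve \eqref{eq: X01}, with norms taken in $\Q$, for $\varphi$ in the unit ball of $\Q$ and $h_1,\ldots,h_k\in\K$. By scaling and approximation we may assume that the $h_i$ lie in the unit ball of $\D$. We may also assume that $\varphi=[\xi\otimes\eta]$, where $\xi,\eta\in\ell^2(\gr)^{(\infty)}$ are finitely supported and have norm less than $1$. Let $G=\{x_0,\xi,\eta,h_1,\ldots,h_k\}$.

By Lemma \ref{lem: monotone} there are $M$ and non-negative unit vectors $a,b\in\ell^2(\P_M)$ with $\|a*b\|>1/\ep$. Put $z=a*b/\|a*b\|$, and for $\gamma\in\P_M$ let
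\[
 f(\gamma)=\sum_\alpha b(\alpha)z(\gamma\alpha),
\]
the sum being over those $\alpha\in\P_M$ for which $\gamma\alpha$ is defined. Then $\|f\|\geq\la f,a\ra=\|a*b\|>1/\ep$. Define vectors in $\K$ by
\[
 x=\frac1{\|f\|}\sum_{\gamma\in\P_M}f(\gamma)C_\gamma\xi,\qquad
 y=\frac1{\|f\|}\sum_{\gamma\in\P_M}f(\gamma)C_\gamma\eta .
\]
We let $D\to\infty$, keeping $M$ and $f$ fixed.

By Proposition \ref{prop: relations}(3), we have $\|x\|\to\|\xi\|<1$ and $\|y\|\to\|\eta\|<1$. For $\gamma\neq\mt$ the functional $[\xi\otimes C_\gamma\eta]$ is zero, since $\xi\in\H'$ and $C_\gamma\eta\in\H$. So by Proposition \ref{prop: relations} only the diagonal terms of $[x\otimes y]$ survive, and $[x\otimes y]\to\varphi$. By Proposition \ref{prop: copy}(3), we have $[x\otimes h_i]\to0$.

For the last condition let $h=h_i$, and put
\[
 h^\sharp=\sum_{\alpha\in\P_M}b(\alpha)C_\alpha h,\qquad
 \eta^\sharp=\sum_{\beta\in\P_M}z(\beta)C_\beta\eta .
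\]
Both vectors have norm at most $1+o(1)$. By Proposition \ref{prop: relations}, and because $[h\otimes\eta]=0$,
\[
 [h^\sharp\otimes\eta^\sharp]=\sum_{\gamma\in\P_M}f(\gamma)[h\otimes C_\gamma\eta]+o(1)
 =\|f\|\,[h\otimes y]+o(1).
\]
Therefore $\limsup\|[h\otimes y]\|\leq1/\|f\|<\ep$. This establishes \eqref{eq: X01}.

By \eqref{eq: tame} with $v=\mt$, we have $[g\otimes h]\in\Q$ for $g,h\in\D$, and hence for all $g,h\in\K$. So the representation on $\K$ extends to a weak$^*$-continuous homomorphism $\pi:\L_\theta\to\B(\K)$. It is completely contractive by Ces\`aro summability. To see that it is completely isometric, take a matrix $[A_{ij}]$ over $\L_\theta$, and let $G$ contain finitely supported vectors $\xi_j,\eta_i\in\ell^2(\gr)$. By Proposition \ref{prop: copy}, the map $C$ preserves their norms, and
\[
 \sum_{i,j}\la\pi(A_{ij})C\xi_j,C\eta_i\ra\to\sum_{i,j}\la A_{ij}\xi_j,\eta_i\ra .
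\]
Hence $\|[\pi(A_{ij})]\|\geq\|[A_{ij}]\|$.

It follows that $\pi$ is a weak$^*$ homeomorphism onto a weak$^*$-closed algebra, whose predual is isometrically $\Q$. By the first part of the proof this algebra has property $\mathcal X_{0,1}$. By Theorem \ref{thm: Ber} it is hyperreflexive with constant at most $3$. In particular it is \wot-closed, so it equals $\fS_\K$.
\end{proof}

\section{Finitely Correlated Representations}\label{sec: fin cor}
\noindent A Cuntz-type representation $(S,T)$ on $\H\neq0$ is \emph{finitely correlated} if it has a finite-dimensional subspace $\W$ which is cyclic for $\fS$ and invariant for $\fS^*$. We fix such a representation. Let $W$ be the projection onto $\W$, put $W_p=\Gamma_p(W)$, and let $\W_p$ be its range. The subspaces $\W_p$ are finite-dimensional and $\fS^*$-invariant, they increase with $p$, and their union is dense.

Let $P_S$ and $P_T$ be the structure projections of $S$ and $T$. Put
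\[
 Q=P_S^\perp\wedge P_T^\perp,\qquad\K=Q\H .
\]
We will show that $\K$ is tame, and that the rest of $\fS$ is controlled by algebras of rank one.

\subsection{The analytic corner}

\begin{lem}\label{lem: corner}
The projection $Q$ belongs to $\fS$, and $\K$ is a non-zero invariant subspace. The subspace $\D=\bigcup_pQ\W_p$ is dense in $\K$ and is contained in $\bigcup_p\W_p$.
\end{lem}

\begin{proof}
Let $\fT$ be the free semigroup algebra of $S$. Each $T_k^*S_uT_j$ is either $0$ or some $S_{u'}$ with $|u'|=|u|$, so $T_k^*\fT T_j\subseteq\fT$. By Theorem \ref{thm: DKP} we have $S_u^*P_S\in\fT$. Thus, for every $a$,
\[
 T_k^*P_ST_j=\sum_{|u|=a}\sum_i(T_k^*S_uT_i)(T_i^*S_u^*P_ST_j)\in\sum_{|u|=a}S_u\fT .
\]
The restriction of this operator to $P_S^\perp\H$ corresponds to an element of $\L_m$ with no non-zero Fourier coefficient. Hence $P_ST_jP_S^\perp=0$, and $P_S^\perp\H$ is $\fS$-invariant. By symmetry so is $P_T^\perp\H$, and therefore so is $\K$.

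The projection $Q$ is the strong limit of the powers of $P_S^\perp P_T^\perp$, so it lies in $\fS\cap\fS^*$. Hence it leaves each $\W_p$ invariant, which proves the last assertion.

Finally, $P_SS_u$ lies in the self-adjoint algebra $P_S\fT P_S$, so it leaves $\W_{(0,2)}$ invariant. It follows that $P_S\W_{(2,2)}\subseteq\W_{(0,2)}$. Similarly $P_T\W_{(2,2)}\subseteq\W_{(2,0)}$. Since $m^2n^2>m^2+n^2$, the kernels of $P_S$ and $P_T$ have a non-zero intersection in $\W_{(2,2)}$.
\end{proof}

The operators $S_i^*$ act on $\W_{(0,b)}$, whose dimension is exponential in $b$. Nevertheless the decay that we need sets in after a polynomial delay, because the $b$ red letters can be removed one at a time.

\begin{prop}\label{prop: tame}
The subspace $\K$ is tame.
\end{prop}

\begin{proof}
Let $g,h\in\D$ be unit vectors. Replacing $\W$ by some $\W_p$, we may assume that $g,h\in\W$. Let $X_p$ be the projection onto $\E_pg$, so that $X_p=\Gamma_p(X_0)\leq W_p$. Put $\Pi=\sup_aW_{(a,0)}$. Then $\Gamma_{(1,0)}(\Pi)=\Pi$ and $\Gamma_{(0,1)}(\Pi)\geq\Pi$.

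Let $U$ be the projection onto a finite-dimensional $S^*$-invariant subspace, and let $Y\in\B(\H)$. The operators $U\Gamma_{(a,0)}(Y)U$ are the iterates of a fixed linear map on a finite-dimensional space. So if they tend to $0$, they do so exponentially. This applies to $Y=\Pi-W$ and $U=W_{(0,1)}$. It also applies to $Y=X_0$ and $U=W$. Indeed $g\in P_S^\perp\H$, and any bounded sequence $A_a\in\E_{(a,0)}$ tends weak$^*$ to $0$ in $\L_m$. Hence there are $\lambda>0$ and $0<\rho<1$ with
\begin{equation}\label{eq: gap}
 \|(\Pi-W_{(a,0)})W_{(0,1)}\|\leq\lambda\rho^a,\qquad\|X_{(a,0)}W\|\leq\lambda\rho^a\qquad(a\geq0).
\end{equation}

Fix $a$ and $b$, and put $Z_j=W_{(ja,b-j)}$ for $0\leq j\leq b$. For $j<b$, apply $\Gamma_{(ja,b-j-1)}$ to the first operator in \eqref{eq: gap} and multiply on the left by $\Pi$. This gives
\[
 \|\Pi Z_j-\Pi Z_{j+1}Z_j\|\leq\lambda\rho^a .
\]
Since $Z_b\leq\Pi$, it follows that $\|\Pi Z_0-Z_bZ_{b-1}\cdots Z_0\|\leq b\lambda\rho^a$. If $l\geq a(b+1)$, then $X_{(l,0)}\leq\Pi$, and so
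\[
 \|X_{(l,0)}W_{(0,b)}\|\leq b\lambda\rho^a+\|X_{(l,0)}W_{(ab,0)}\|
 =b\lambda\rho^a+\|X_{(l-ab,0)}W\|\leq(b+1)\lambda\rho^a .
\]
If $p_1\geq b$, then
\[
 \|X_pW_{(b,b)}\|\leq\|X_pW_{(b,b+p_2)}\|=\|X_{(p_1-b,0)}W_{(0,b)}\| .
\]
The same estimates hold with the colours exchanged. Changing $\lambda$ and $\rho$, we obtain
\[
 \|X_pW_{(b,b)}\|^2\leq\lambda(b+1)^2\rho^{|p|/(b+1)}\qquad\text{for all }p\text{ and }b .
\]

If $|v|\leq k$ then $V_vh\in\W_{(k,k)}$. Therefore
\[
 \sum_{|u|\geq k^3}|\la V_ug,V_vh\ra|^2=\sum_{|p|\geq k^3}\|X_pV_vh\|^2
 \leq\lambda(k+1)^2\sum_{l\geq k^3}(l+1)\rho^{l/(k+1)} .
\]
The right-hand side is $o(e^{-k})$, which proves \eqref{eq: tame} with $c=3$.
\end{proof}

\subsection{Reflexivity}
We turn to the part of $\fS$ on which one of the two colours is not analytic.

\begin{lem}\label{lem: rank one}
Let $\fN$ be the von Neumann algebra generated by $S$. The \wot-closed algebra $\fB$ generated by $\fN$ and $T$ is reflexive, and $\fB P_S\subseteq\fS$.
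\end{lem}

\begin{proof}
The normal $*$-homomorphism $A\mapsto[T_k^*AT_j]$ takes each $S_i$, and hence all of $\fN$, into $M_n(\fN)$. So $\mathcal F=\sum_jT_j\fN$ is a closed $\fN$-bimodule with $\mathcal F^*\mathcal F\subseteq\fN$, and $\fB$ is the closed span of the spaces $T_v\fN$. Since $T_v\fN P_S\subseteq\fS$ by Theorem \ref{thm: DKP}, we have $\fB P_S\subseteq\fS$.

The projections $\sup_aW_{(a,b)}$ reduce $S$, and they increase to $I$ as $b\to\infty$. An operator $Y$ which is supported on one of them and commutes with $\fN$ satisfies
\[
 W_{(a,b)}YW_{(a,b)}=\Gamma_{(a,0)}(W_{(0,b)}YW_{(0,b)}).
\]
So these operators form a finite-dimensional algebra. It follows that $S$ is a countable direct sum of irreducible row-isometries, and that $\fN$ is a direct sum of type I factors.

Choose a minimal projection $p_\sigma$ in each factor and put $p=\sum p_\sigma$. Choose partial isometries $v_i\in\fN p$ with $\sum v_iv_i^*=I$. Each $p_\tau\mathcal Fp_\sigma$ is a separable Hilbert space in the operator norm, because $p_\sigma\fN p_\sigma=\bC p_\sigma$. Orthonormal bases of these spaces, together with the $p_\sigma$, form a family on $p\H$ as in Theorem \ref{thm: DDL}. Inserting $\sum v_iv_i^*$ between the factors of a product of elements of $\mathcal F$, we see that this family generates $p\fB p$. Hence $p\fB p$ is reflexive.

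Let $B\in\AlgLat\fB$, and let $\M\subseteq p\H$ be invariant for $p\fB p$. Then $\overline{\fB\M}$ is $\fB$-invariant, and $p$ maps it onto $\M$. So $v_i^*Bv_j$ leaves $\M$ invariant. Thus $v_i^*Bv_j\in p\fB p$ for all $i,j$, and therefore $B\in\fB$.
\end{proof}

\begin{thm}\label{thm: fin cor}
Let $\fS$ be generated by a finitely correlated Cuntz-type representation of an aperiodic $2$-graph. Then:
\begin{enumerate}
\item $\fS$ is reflexive;
\item the largest invariant subspace on which $\fS$ is analytic is the range of $Q=P_S^\perp\wedge P_T^\perp$, and $0\neq Q\in\fS$;
\item the restriction of $\fS$ to this subspace is hyperreflexive with distance constant at most $3$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem: corner}, Proposition \ref{prop: tame} and Theorem \ref{thm: main}, the algebra $\fS_\K$ is analytic and hyperreflexive with constant at most $3$. Since $Q\in\fS$ and $\K$ is invariant, we have $\fS_\K=\fS|_\K$. If $\fS$ is analytic on an invariant subspace, then so are $S$ and $T$, and the subspace lies in $\K$ by Theorem \ref{thm: DKP}. This proves (2) and (3).

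Let $B\in\AlgLat\fS$. Since $\fS\subseteq\fB$, Lemma \ref{lem: rank one} shows that $B\in\fB$ and $BP_S\in\fS$. By symmetry $BP_T\in\fS$. The positive operator $E=P_S+P_T$ lies in $\fS$ and has support $Q^\perp$. So
\[
 BQ^\perp=\lim_{\ep\downarrow0}BE(\ep+E)^{-1}\in\fS ,
\]
the limit being in the strong operator topology. On the other hand $B|_\K\in\AlgLat\fS_\K=\fS|_\K$, so $BQ\in\fS$. Hence $B\in\fS$.
\end{proof}

The projection $Q$ is the second structure projection of \cite{FY}. Thus the analytic entry in their triangular form is never zero for these representations.

\section{Atomic Representations}\label{sec: atomic}
\noindent We now show that wandering vectors could not have been used to prove the preceding theorems. We refer to \cite{DPYatom} and \cite[Section 6]{FY} for the types of atomic representations. The first example uses a $2$-graph which is well known from products of odometers; see \cite{LY}.

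\begin{example}\label{ex: 23}
On $\ell^2(\bN)$ define
\[
 S_i\delta_x=\delta_{2x+i}\quad(i=0,1),\qquad T_j\delta_x=\delta_{3x+j}\quad(j=0,1,2).
\]
Then $S_iT_j=T_{j'}S_{i'}$ when $2j+i=3i'+j'$. This is a Cuntz-type representation of a $2$-graph, which is aperiodic because $\log2/\log3$ is irrational \cite[Section 3]{DY}. The vector $\delta_0$ is cyclic and spans a coinvariant subspace, and $S_0^k$ tends weakly to the projection onto it. So the representation is finitely correlated, irreducible and atomic of type 1.

Let $\K=\delta_0^\perp$. For $x\geq1$ the index of $V_u\delta_x$ is at least $2^{|u|}$, while that of $V_v\delta_y$ is less than $3^{|v|}(y+1)$. So $\K$ is tame, and $\fS_\K$ is analytic.

Suppose that $\zeta\in\ell^2(\bN)$ is wandering. Choose an integer $X$ so that $\sum_{x<X}|\la\zeta,\delta_x\ra|^2\geq1/2$, and let $Y$ be a large integer. For each $b\leq\log_3Y$ there is an $a$ with $Y/2<2^a3^b\leq Y$. There are at least $\frac12Y\log_3Y$ words $w$ having one of these degrees $(a,b)$. Each of them maps $[0,X)$ into $[0,XY)$, so the projection of $V_w\zeta$ onto $\ell^2[0,XY)$ has squared norm at least $1/2$. Since the vectors $V_w\zeta$ are orthonormal,
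\[
 \tfrac14Y\log_3Y\leq XY .
\]
This fails for large $Y$. Hence there are no wandering vectors.
\end{example}

In the second example the whole Cuntz-type representation is analytic.

\begin{example}\label{ex: runs}
Index both colours by $\{0,1,2\}$, and impose the relations
\[
 e_if_j=f_je_i\quad\text{if }i,j\neq0,\qquad e_if_j=f_ie_j\quad\text{otherwise.}
\]
The generators with non-zero indices span a product of two free semigroups, so this $2$-graph is aperiodic.

Fix a sequence $t\in\{0,1\}^\bN$ which is not eventually periodic, and let $\sigma$ be the shift. Let $\Omega$ be the set of sequences $u\,\sigma^l(t)$, where $l\geq0$ and $u$ is a finite string over $\{0,1,2\}$. For $x\in\Omega$, every maximal run of non-zero letters is finite. Let $Ux$ be obtained by moving the first letter of each run to the end of that run. Only finitely many runs contain a $2$, so $U$ is a permutation of $\Omega$ with finite orbits. On $\ell^2(\Omega)$ define
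\[
 S_i\delta_x=\delta_{ix},\qquad T_j=US_j .
\]
We have $i\,U(jx)=U(jix)$ if $i,j\neq0$, and $i\,U(jx)=U(ijx)$ otherwise. So $(S,T)$ is an atomic Cuntz-type representation. It is irreducible, since the projections $S_uS_u^*$ generate the diagonal algebra and any two points of $\Omega$ have a common tail.

Give $u\,\sigma^l(t)$ the degree $|u|-l$. This is well defined, and each $S_i$ and $T_j$ raises the degree by one. By Example \ref{ex: graded} and Theorem \ref{thm: main}, the algebra $\fS$ is analytic. No non-empty word fixes a basis vector, while $S_0\delta_t=T_0\delta_t$. So the representation is of type 3b(ii).

Since $T_0=US_0=S_0U$, we have $U^k=S_0^{*k}T_0^k$. A wandering vector $\zeta$ would therefore satisfy $\la U^k\zeta,\zeta\ra=0$ for all $k\geq1$. But $U^{k!}\to I$ strongly. Hence there are no wandering vectors.
\end{example}

We summarise these examples in a theorem, which answers the questions at the end of Section 3 and in Section 6 of \cite{FY}.

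\begin{thm}\label{thm: no wandering}
There are irreducible atomic Cuntz-type representations of aperiodic $2$-graphs, of type 1 and of type 3b(ii), which have no wandering vectors. The representation of type 3b(ii) can be chosen so that it generates an analytic and hyperreflexive algebra.
\end{thm}

\section{\texorpdfstring{A Non-reflexive $3$-Graph Algebra}{A Non-reflexive 3-Graph Algebra}}\label{sec: rank 3}
\noindent In Lemma \ref{lem: rank one}, once one colour had been absorbed into a von Neumann algebra, a single colour remained. In rank three there are two colours left, and they may commute only up to a sign. We show that this destroys reflexivity. A non-reflexive algebra arising from twisted commutation relations was found earlier, for the Heisenberg semigroup, by Anoussis, Katavolos and Todorov \cite{AKT}. We produce the sign from a projective symmetry of a finitely correlated tuple, like that of the valence bond state of \cite{AKLT}.

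On $L^2(\bT)$ let $M_z$ be multiplication by $z$, and let $(Jf)(z)=f(-z)$.

\begin{lem}\label{lem: flip}
A closed subspace $\M\subseteq L^2(\bT)$ which is invariant for $M_z$ and $M_zJ$ is invariant for $J$.
\end{lem}

\begin{proof}
This is clear if $M_z\M=\M$. Otherwise $\M=\phi H^2$ with $\phi$ unimodular, by the Beurling--Helson theorem. Then $\psi(z)=z\phi(-z)/\phi(z)$ is an inner function, and $\psi(z)\psi(-z)=-z^2$. Hence $\psi$ is a constant multiple of $z$, and $J\phi$ is a constant multiple of $\phi$.
\end{proof}

\begin{thm}\label{thm: rank 3}
There is a Cuntz-type representation of an aperiodic single vertex $3$-graph which generates a non-reflexive \wot-closed algebra.
\end{thm}

\begin{proof}
Let $X=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $Z=\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$, and put
\[
 A_1=\frac{I+Z}{2\sqrt2},\quad A_2=\frac{I-Z}{2\sqrt2},\quad
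 A_3=\frac{I+X}{2\sqrt2},\quad A_4=\frac{I-X}{2\sqrt2}.
\]
Then $\sum A_kA_k^*=I$, and the $A_k$ generate $M_2$. Conjugation by $X$ and by $Z$ permutes them by the transpositions $\alpha=(1\,2)$ and $\beta=(3\,4)$ respectively.

Let $R=[R_1,\ldots,R_4]$ on $\H_1\supseteq\bC^2$ be their minimal isometric dilation \cite{Pop}. It is of Cuntz-type, and it is a multiple of the left-regular representation on $\H_1\ominus\bC^2$. By uniqueness of the dilation, $X$ and $Z$ extend to unitaries $\tilde X$ and $\tilde Z$ on $\H_1$ with $\tilde XR_k=R_{\alpha(k)}\tilde X$ and $\tilde ZR_k=R_{\beta(k)}\tilde Z$. These unitaries anticommute, because they do so on the cyclic subspace $\bC^2$. The operators $M_z$ and $M_zJ$ also anticommute. Hence
\[
 R_k\otimes I,\qquad\tilde X\otimes M_z,\qquad\tilde Z\otimes M_zJ
\]
define a Cuntz-type representation on $\H_1\otimes L^2(\bT)$ of the $3$-graph $\Lambda_1=\mathbb F_4^+\rtimes_{\alpha,\beta}\bN^2$.

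Let $\Lambda_2$ be the $3$-graph of affine maps $x\mapsto N_px+r$, where $N_p=5^{p_1}2^{p_2}3^{p_3}$, $0\leq r<N_p$, and the degree is $p$. It has a Cuntz-type representation on $\ell^2(\bN)$. Distinct integers determine distinct infinite paths in $\Lambda_2$, and the shift by $p$ corresponds to $x\mapsto\lfloor x/N_p\rfloor$. These maps are different for different $p$, so $\Lambda_2$ is aperiodic. Therefore the single vertex $3$-graph
\[
 \Lambda=\{(u,v)\in\Lambda_1\times\Lambda_2:d(u)=d(v)\}
\]
is aperiodic as well. The tensor product of our two representations is a Cuntz-type representation of $\Lambda$ on $\H_1\otimes L^2(\bT)\otimes\ell^2(\bN)$. Let $\fS$ be the \wot-closed algebra that it generates, and let $P$ be the projection onto $\bC^2\otimes L^2(\bT)\otimes\delta_0$.

We claim that $P\in\fS$. Let $F\delta_x=\delta_{5x}$, and let $P_0\in\fS$ be the structure projection of the row-isometry $[R_k\otimes I\otimes F]$. Since $F$ is a pure isometry on $\delta_0^\perp$, this row-isometry is a multiple of the left-regular representation on the range of $P^\perp$. So $P_0\leq P$. It has a two-dimensional coinvariant subspace on which it is coisometric, so it is not analytic, and $P_0\neq0$. The range of $P_0$ is coinvariant, and it is invariant under $I\otimes\B(L^2(\bT))\otimes I$. As the $A_k$ generate $M_2$, we conclude that $P_0=P$.

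Identify the range of $P$ with $\bC^2\otimes L^2(\bT)$. The algebra $P\fS P\subseteq\fS$ contains the operators $A_k\otimes I$, $X\otimes M_z$ and $Z\otimes M_zJ$. Let $\M$ be an invariant subspace for $\fS$. Then $P\M\subseteq\M$, and $P\M=\bC^2\otimes\M_0$, where $\M_0$ is invariant for $M_z$ and $M_zJ$. By Lemma \ref{lem: flip}, the operator $B=(I\otimes J)P$ maps $\M$ into itself. Thus $B\in\AlgLat\fS$.

Finally, take a unit vector $\eta\in\bC^2$ and put $y_j=\eta\otimes z^j\otimes\delta_0$. The \wot-continuous functional
\[
 A\mapsto\la Ay_0,y_0\ra-\la Ay_1,y_1\ra
\]
vanishes on every word of $\Lambda$. Indeed the two terms are equal for a word of the first colour, and both are zero for any other word. Its value at $B$ is $2$. Hence $B\notin\fS$.
\end{proof}

\end{document}
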